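\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\bin}{{}^{<\kappa}2}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\otp}{otp}

\title[Halpern--L\"auchli can fail at a supercompact]{The Halpern--L\"auchli theorem can fail at a supercompact cardinal}
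\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E45, 03E55}
\keywords{Halpern--L\"auchli theorem, supercompact cardinal, Radin forcing, oscillation}

\begin{document}

\begin{abstract}
We use Radin forcing to violate the Halpern--L\"auchli theorem at a supercompact cardinal, and we show that in $L$ the theorem is false at every inaccessible cardinal. This answers a question of Dobrinen and Hathaway.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Halpern--L\"auchli theorem \cite{HL} for trees of uncountable height, and show that it can be false even when the height is a supercompact cardinal.

Let $\kappa$ be (strongly) inaccessible. A \emph{tree} is a nonempty set $T\subseteq{}^{<\kappa}\kappa$ closed under initial segments. We write $|x|$ for the length of a node $x$, and $T(\eta)$ for the set of nodes of length $\eta$. Call $T$ \emph{perfect} if its levels have size less than $\kappa$, it is closed under increasing unions of length less than $\kappa$, and every node has two incomparable extensions in $T$. These are the regular $\kappa$-trees of \cite{DH1}. A perfect tree $S\subseteq T$ is a \emph{strong subtree} of $T$ with level set $A$, where $A\subseteq\kappa$ is unbounded, if each node of $S$ with length in $A$ keeps all its immediate successors from $T$, and each other node of $S$ keeps exactly one.

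For $0<d<\omega$ and $0<\sigma<\kappa$, the principle $\HL(d,\sigma,\kappa)$ says that for all perfect trees $T_0,\dots,T_{d-1}$ and every coloring
\[
c:\bigcup_{\eta<\kappa}\ \prod_{i<d}T_i(\eta)\to\sigma
\]
there are strong subtrees $S_i\subseteq T_i$, with a common level set $A$, such that $c$ is constant on $\bigcup_{\eta\in A}\prod_{i<d}S_i(\eta)$.

By work of Shelah \cite{Sh} (see also \cite{DLM,DH1}), all these principles hold if $\kappa$ is measurable after adding sufficiently many Cohen subsets to it. Dobrinen and Hathaway \cite{DH1} reduced the large cardinal hypothesis, and Zhang \cite{Zh} showed that the principles can hold at an inaccessible cardinal which is not weakly compact. The case $d=1$ is a theorem of ZFC \cite{DS}. Moreover, $\HL(d,\sigma,\kappa)$ survives forcing of size less than $\kappa$, and also ${<}\kappa$-closed forcing when $\kappa$ is measurable \cite{DH2}.

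Dobrinen and Hathaway \cite{DH2} asked whether $\HL(d,\sigma,\kappa)$ can fail at all. There are negative results for neighboring statements, in which one colors pairs of nodes of a single tree \cite{DS} or pairs of points of a single linear order \cite{HK}. For products of trees, as far as we know, no counterexample has been found at any inaccessible cardinal in any model. We give one at a supercompact cardinal. It lives on the binary tree, and it defeats all perfect subtrees, strong or not.

\begin{theorem}\label{thm:main}
Assume GCH and let $\kappa$ be supercompact. In some cardinal preserving generic extension, $\kappa$ is supercompact and there is $c:\bin\times\bin\to\omega$ such that:
\begin{itemize}
\item[$(*)$] for all perfect trees $S_0,S_1,S_2\subseteq\bin$ and all large enough $\eta<\kappa$, there is $x\in S_0(\eta)$ such that $c(x,\cdot)$ is unbounded both on $S_1(\eta)$ and on $S_2(\eta)$.
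\end{itemize}
In particular, $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ fail there.
\end{theorem}

If trees with wider branching are allowed, no assumption on cardinal arithmetic is needed.

\begin{theorem}\label{thm:radin}
$\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ fail in every extension by Radin forcing at $\kappa$ in which $\kappa$ is inaccessible.
\end{theorem}

The combinatorial structure behind these results is also present in the constructible universe.

\begin{theorem}\label{thm:L}
If $V=L$, then every inaccessible $\kappa$ carries a coloring satisfying $(*)$. Hence $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ fail.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item GCH can be forced while preserving supercompactness \cite{Me}, so Theorem \ref{thm:main} needs only one supercompact cardinal.
\item Shelah's hypothesis holds after the Laver preparation \cite{La}. By Theorem \ref{thm:radin} and Lemma \ref{lem:sc}, the Halpern--L\"auchli theorem at $\kappa$ can therefore be destroyed by a forcing which preserves cardinals and the supercompactness of $\kappa$.
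\item Adding unused trees or colors, we get the failure of $\HL(d,\sigma,\kappa)$ whenever $d\geq2$ and $\sigma\geq\omega$, or $d\geq3$ and $\sigma\geq2$. We do not settle the case of two trees and finitely many colors.
\end{enumerate}
\end{remark}

Our method comes from Woodin's proof that diamond can fail in a Radin extension, as presented and extended by Golshani \cite{Go} (see also \cite{BGH}). There the Prikry property reduces a name for a guess at a point of the Radin club to a name for the forcing below that point. The chain condition then leaves so few possible values that some ground model set escapes them all. We apply the same count to ordinals, and get a ground model function lying above all possible values. Ben-Neria and Zhang \cite{BZ2} used a closely related domination argument to refute their approximating diamonds.

What we add is that suitable ground model functions cross each other only finitely many times along the Radin club, whereas large trees produce arbitrarily many crossings. The number of crossings is our color. Counting crossings is the oscillation method of Todor\v{c}evi\'c \cite{To}.

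Section \ref{sec:radin} reviews the forcing. In Section \ref{sec:strong} we prove the domination lemma and Theorem \ref{thm:radin}. In Section \ref{sec:perfect} we refine the argument to get Theorem \ref{thm:main}, with an application to the $\kappa$-rationals. Theorem \ref{thm:L} is proved in Section \ref{sec:L}.

\section{Radin forcing}\label{sec:radin}

The material in this section is known. We follow \cite[Section 5]{Gi}, with measure sequences indexed as in \cite{BZ1}.

\subsection{Measure sequences}
Let $j:V\to M$ be an elementary embedding into a transitive class, with critical point $\alpha$. Define by recursion
\[
u_j\rest\tau=\langle\alpha\rangle\cat\langle u_j(\sigma):\sigma<\tau\rangle,
\qquad
u_j(\tau)=\{A\subseteq V_\alpha: u_j\rest\tau\in j(A)\},
\]
for as long as $u_j\rest\tau\in M$. If $w=u_j\rest\tau$ with $0<\tau<(2^\alpha)^+$, we say that $j$ \emph{constructs} $w$, and we put
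\[
\kappa_w=\alpha,\qquad \lh(w)=\tau,\qquad \FF_w=\bigcap_{\sigma<\tau}w(\sigma).
\]
Longer sequences give no new filters. We also admit the sequences $w=\langle\alpha\rangle$ for inaccessible $\alpha$, with $\kappa_w=\alpha$ and $\lh(w)=0$.

\begin{definition}
Let $\UU_0$ be the class of all the sequences just described, and let
\[
\UU_{n+1}=\{w\in\UU_n:\lh(w)=0\text{ or }\UU_n\cap V_{\kappa_w}\in\FF_w\}.
\]
The \emph{measure sequences} are the members of $\UU=\bigcap_{n<\omega}\UU_n$.
\end{definition}

Note that $v\in V_{\kappa_w}$ whenever $v,w\in\UU$ and $\kappa_v<\kappa_w$. Suppose that $w\in\UU$ has positive length. The measure $w(0)$ concentrates on sequences of length $0$, and the later measures concentrate on sequences of positive length. The filter $\FF_w$ is $\kappa_w$-complete, contains $\{v\in\UU:\gamma<\kappa_v<\kappa_w\}$ for each $\gamma<\kappa_w$, and is closed under the diagonal intersections
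\[
\triangle_v A_v=\{v'\in\UU\cap V_{\kappa_w}: v'\in A_v\text{ for all }v\in\UU\cap V_{\kappa_{v'}}\}.
\]

\subsection{The forcing notion}

\begin{definition}
For $w\in\UU$, a condition in $\RR_w$ is a finite sequence $p=\langle(w_0,A_0),\dots,(w_n,A_n)\rangle$ such that:
\begin{enumerate}
\item each $w_k$ is in $\UU$, $w_n=w$, and $\kappa_{w_0}<\dots<\kappa_{w_n}$;
\item $A_k\subseteq\UU\cap V_{\kappa_{w_k}}$, with $A_k\in\FF_{w_k}$ if $\lh(w_k)>0$ and $A_k=\emptyset$ otherwise;
\item if $k>0$, then $\kappa_v>\kappa_{w_{k-1}}$ for all $v\in A_k$.
\end{enumerate}
We let $q\leq p$ if every $w_k$ occurs in $q$, and each pair $(v,B)$ of $q$ satisfies $v\in A_k\cup\{w_k\}$ and $B\subseteq A_k$, where $k$ is least with $\kappa_v\leq\kappa_{w_k}$. We let $q\leq^*p$ if, in addition, $q$ and $p$ have the same length.
\end{definition}

\subsection{Basic properties of $\RR_w$}
For the next two lemmas see \cite{Ra} and \cite[Section 5]{Gi}.

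\begin{lemma}\label{lem:basic}
Let $w\in\UU$.
\begin{enumerate}
\item[(a)] $\RR_w$ has size at most $2^{\kappa_w}$ and is $\kappa_w^+$-c.c.
\item[(b)] (Prikry property) For each $p\in\RR_w$ and each sentence of the forcing language, some $q\leq^*p$ decides the sentence.
\item[(c)] (Factorization) If $r\in\RR_v$, $t\in\RR_w$ and $r\cat t\in\RR_w$, then concatenation is an isomorphism from $(\RR_v/r)\times(\RR_w/t)$ onto $\RR_w/(r\cat t)$.
\end{enumerate}
\end{lemma}

Let $u\in\UU$ have positive length, let $\kappa=\kappa_u$, and let $G$ be $\RR_u$-generic over $V$. Let $C$ be the set of all $\kappa_w$, where $w\neq u$ occurs in a condition of $G$. For $\delta\in C$, let $w_\delta$ be the unique such $w$ with $\kappa_w=\delta$.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] $V$ and $V[G]$ have the same cardinals, and $C$ is a club in $\kappa$. A point $\delta\in C$ is a limit point of $C$ if and only if $\lh(w_\delta)>0$.
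\item[(b)] Let $\delta<\kappa$ be a limit point of $C$. Then $G$ induces an $\RR_{w_\delta}$-generic filter $G_\delta$, and every subset of $\delta$ in $V[G]$ lies in $V[G_\delta]$. If $A\in\FF_{w_\delta}$, then $w_\gamma\in A$ for all large enough $\gamma\in C\cap\delta$.
\end{enumerate}
\end{lemma}

The preservation of large cardinals by means of repeat points goes back to Radin \cite{Ra}. We include a proof of the version we need.

\begin{lemma}\label{lem:sc}
If $\kappa$ is supercompact, then there is $u\in\UU$ with $\kappa_u=\kappa$ and $\lh(u)>0$ such that $\RR_u$ forces that $\kappa$ is supercompact.
\end{lemma}

\begin{proof}
Let $\chi\geq\beth_3(\kappa)$ be a cardinal, and let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\chi$ and ${}^\chi M\subseteq M$. Then $u_j\rest\tau\in\UU$ for all $\tau<(2^\kappa)^+$ (see \cite[Lemma 5.1]{Gi}). The filters $\FF_{u_j\rest\tau}$ decrease with $\tau$, so they are eventually constant. Hence some $u=u_j\rest\rho$ of positive length satisfies $\FF_u\subseteq u_j(\rho)$, that is,
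\begin{equation}\label{eq:repeat}
u\in j(A)\quad\text{for all }A\in\FF_u .
\end{equation}
There are only set many candidates for $u$, so we may fix one which arises in this way for arbitrarily large $\chi$.

Let $G$ be $\RR_u$-generic and let $\lambda\geq\kappa$. Choose $\chi\geq\lambda$ and $j$ as above, with $\chi$ so large that in $V$ there is a list $\langle\dot X_\xi:\xi<\chi\rangle$ of names for subsets of $\mathcal P_\kappa(\lambda)$ which represents all such sets in $V[G]$. In $M$, the set
\[
B=\Bigl\{v\in\bigcap_{A\in\FF_u}j(A):\kappa_v>\chi\Bigr\}
\]
belongs to $\FF_{j(u)}$. Let $Q$ be the part of $j(\RR_u)$ below $t=\langle(j(u),B)\rangle$. By \eqref{eq:repeat}, $p\cat t\leq j(p)$ for every $p\in\RR_u$. So if $K$ is $Q$-generic over $V[G]$, then by factorization $G\times K$ generates an $M$-generic filter $G^*\subseteq j(\RR_u)$ containing $j[G]$. Thus $j$ lifts to $j:V[G]\to M[G^*]$.

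The set $I=\{\xi<\chi: j[\lambda]\in j(\dot X_\xi)^{G^*}\}$ belongs to $M[G^*]=M[K][G]$. It therefore has an $\RR_u$-name in $M[K]$ which is a subset of $\chi\times\RR_u$. In $M$, the forcing $Q$ has the Prikry property and its order $\leq^*$ is $\chi^+$-closed, so it adds no subsets to a set of size $\chi$. Hence the name is in $M$, and $I\in V[G]$. Now $\{\dot X_\xi^G:\xi\in I\}$ is a $\kappa$-complete normal fine ultrafilter on $\mathcal P_\kappa(\lambda)$ in $V[G]$.
\end{proof}

\section{Strong subtrees in $V[G]$}\label{sec:strong}

In this section we prove Theorem \ref{thm:radin}. Keep $u$, $\kappa$, $G$, $C$ and $\langle w_\delta:\delta\in C\rangle$ as above, and assume that $\kappa$ is inaccessible in $V[G]$. For $\alpha\leq\kappa$, let $P_\alpha$ be the set of all functions $f\in V$ with domain $\UU\cap V_\alpha$ such that $f(v)<\kappa_v^+$ for every $v$.

The following lemma is our version of Woodin's counting argument; compare \cite[Lemma 3.1]{Go}.

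\begin{lemma}\label{lem:dom}
Let $\eta<\kappa$, and let $g\in\prod_{\delta\in C\cap\eta}\delta^+$ belong to $V[G]$. Then there is $f\in P_\kappa$ such that $g(\delta)<f(w_\delta)$ for all $\delta\in C\cap\eta$.
\end{lemma}

\begin{proof}
We first handle a final segment.

\begin{claim}
If $\eta$ is a limit point of $C$, then some $f\in P_\eta$ satisfies $g(\delta)<f(w_\delta)$ for all large enough $\delta\in C\cap\eta$.
\end{claim}

\begin{proof}
Put $w=w_\eta$. By Lemma \ref{lem:generic}(b), $g$ has an $\RR_w$-name $\dot g$. Given $p\in\RR_w$, we find $p^*\leq^*p$ and $f\in P_\eta$ such that $f$ works whenever $p^*\in G_\eta$. This suffices, by density.

Work in $V$ and fix $v\in\UU\cap V_\eta$. Let $t_v=\langle(w,B_v)\rangle$, where $B_v$ consists of all $v'\in\UU\cap V_\eta$ with $\kappa_{v'}>\kappa_v$. Let $r\in\RR_v$ and $\xi<\kappa_v^+$. By factorization and the product lemma, there is a sentence $\psi_{r,\xi}$ such that for all $t\leq t_v$,
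\[
t\Vdash\psi_{r,\xi}\iff r\cat t\Vdash\dot g(\kappa_v)=\xi .
\]
There are at most $2^{\kappa_v}<\eta$ of these sentences. By the Prikry property and the completeness of $\FF_w$, a single condition $\langle(w,A_v)\rangle\leq^*t_v$ decides them all. Let
\[
X_v=\{\xi<\kappa_v^+: r\cat\langle(w,A_v)\rangle\Vdash\dot g(\kappa_v)=\xi\text{ for some }r\in\RR_v\}.
\]
Different members of $X_v$ are witnessed by incompatible conditions of $\RR_v$. So $|X_v|\leq\kappa_v$ by the chain condition, and $f(v)=\sup(X_v)+1$ is less than $\kappa_v^+$. This defines $f\in P_\eta$. Obtain $p^*$ from $p$ by intersecting its last set with $\triangle_vA_v$.

Suppose that $p^*\in G_\eta$. Let $\delta\in C\cap\eta$ be above the critical points of all sequences other than $w$ occurring in $p$, and put $v=w_\delta$ and $\xi=g(\delta)$. Choose $q\leq p^*$ in $G_\eta$ such that $v$ occurs in $q$ and $q\Vdash\dot g(\delta)=\xi$. Write $q=r\cat t$ with $r\in\RR_v$. Every sequence other than $w$ which occurs in $t$, or belongs to one of the sets in $t$, lies in the diagonal intersection and has critical point above $\delta$. So it lies in $A_v$, and $t\leq\langle(w,A_v)\rangle$. As $t$ forces $\psi_{r,\xi}$, so does $\langle(w,A_v)\rangle$. Thus $\xi\in X_v$, and $g(\delta)<f(w_\delta)$.
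\end{proof}

The lemma now follows by induction on $\eta$. It is trivial if $C\cap\eta$ is empty. If $C\cap\eta$ has a largest element $\gamma$, apply the induction hypothesis to $g\rest\gamma$ and change the resulting function at the single argument $w_\gamma$. Otherwise $\eta$ is a limit point of $C$. The claim gives a function which works on $C\cap[\gamma,\eta)$ for some $\gamma<\eta$, and we extend it by zero to a member of $P_\kappa$. The induction hypothesis gives one which works on $C\cap\gamma$. Take their pointwise maximum.
\end{proof}

We next isolate the combinatorial structure which refutes the Halpern--L\"auchli theorem. The definition makes sense for any inaccessible $\kappa$.

\begin{definition}\label{def:tame}
For ordinal valued functions $f,f'$ defined on sets of ordinals, let $\osc(f,f')\leq\omega$ be the supremum of all $n<\omega$ for which there are $\delta_0<\dots<\delta_{n-1}$ in their common domain such that, for $k<n$,
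\[
f(\delta_k)<f'(\delta_k)\iff k\text{ is even}.
\]
Let $E$ be an unbounded set of infinite cardinals below $\kappa$. A \emph{tame cover} on $E$ is a family $\CC\subseteq\bigcup_{\eta<\kappa}\prod_{\delta\in E\cap\eta}\delta^+$ such that:
\begin{enumerate}
\item for every $\eta<\kappa$ and $g\in\prod_{\delta\in E\cap\eta}\delta^+$, some $f\in\CC$ with the same domain satisfies $g\leq f$ pointwise;
\item $\osc(f,f')$ is finite for all $f,f'\in\CC$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:finite}
Let $f,f'$ have common domain $E\cap\eta$. To see that $\osc(f,f')$ is finite, it suffices to check that for every limit point $\gamma\leq\eta$ of $E$, the truth value of ``$f(\delta)<f'(\delta)$'' is constant for all large enough $\delta\in E\cap\gamma$. Indeed, build an alternating sequence by always choosing the least possible next point. If $\osc(f,f')=\omega$, this process never stops, and the supremum of the chosen points is a counterexample $\gamma$.
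\end{remark}

\begin{lemma}\label{lem:succ}
In $V[G]$ there is a tame cover on the set $E$ of successor points of $C$.
\end{lemma}

\begin{proof}
Let $\CC$ consist of the functions $\langle f(w_\delta):\delta\in E\cap\eta\rangle$, for $f\in P_\kappa$ and $\eta<\kappa$. Clause (1) follows from Lemma \ref{lem:dom}.

For (2), let $f,f'\in P_\kappa$ and let $\gamma<\kappa$ be a limit point of $E$. Then $\gamma$ is a limit point of $C$. Since $f,f'\in V$, there is $Z\in w_\gamma(0)$ on which the truth value of ``$f(v)<f'(v)$'' is constant. The set $Z\cup\{v\in\UU\cap V_\gamma:\lh(v)>0\}$ is in $\FF_{w_\gamma}$. By Lemma \ref{lem:generic}, $w_\delta\in Z$ for all large enough $\delta\in E\cap\gamma$. Now use Remark \ref{rem:finite}.
\end{proof}

The next lemma, of a familiar kind in oscillation theory, produces many crossings. A subset of a product of ordinals is \emph{cofinal} if it is cofinal under the pointwise order.

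\begin{lemma}\label{lem:osc}
Let $\lambda_0<\lambda_1<\cdots$ be infinite regular cardinals, and let $B_0,B_1,B_2$ be cofinal subsets of $\prod_{k<\omega}\lambda_k$. Then there is $a\in B_0$ such that $\osc(a,\cdot)$ is not bounded by any natural number on $B_1$, nor on $B_2$.
\end{lemma}

\begin{proof}
Let $B$ be cofinal. Call $s\in\prod_{k<m}\lambda_k$ \emph{rich} if for every $h\in\prod_{k<\omega}\lambda_k$ there is $b\in B$ extending $s$ with $b(k)\geq h(k)$ for all $k\geq m$. The empty sequence is rich.

If $s$ is rich of length $m$, then $s\cat\langle\xi\rangle$ is rich for unboundedly many $\xi<\lambda_m$. Otherwise there is $\xi_0<\lambda_m$ such that for each $\xi\in[\xi_0,\lambda_m)$, some $h_\xi$ witnesses that $s\cat\langle\xi\rangle$ is not rich. Choose $h$ with $h(m)=\xi_0$ and $h(k)=\sup_\xi h_\xi(k)$ for $k>m$; these suprema are below $\lambda_k$, as $\lambda_k>\lambda_m$ is regular. Take $b$ as in the definition of richness of $s$ for this $h$. Then $b$ contradicts the choice of $h_{b(m)}$.

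For rich $s$, let $\xi(s)$ be the least $\xi$ such that $s\cat\langle\xi\rangle$ is rich. There are fewer than $\lambda_m$ sequences of length $m$, so
\[
g_B(m)=\sup\{\xi(s):s\text{ is rich of length }m\}<\lambda_m .
\]
Suppose that $a\in\prod_{k<\omega}\lambda_k$, $a\geq g_B$ and $n<\omega$. Build a rich sequence of length $n$, one coordinate at a time. At an even coordinate $k$ choose a value above $a(k)$. At an odd coordinate $k$ choose the least possible value, which is at most $g_B(k)\leq a(k)$. Any $b\in B$ extending this sequence has $\osc(a,b)\geq n$.

So any $a\in B_0$ above both $g_{B_1}$ and $g_{B_2}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radin}]
Work in $V[G]$. Let $E$ and $\CC$ be as in Lemma \ref{lem:succ}, and let $\langle\varepsilon_i:i<\kappa\rangle$ enumerate $E$ increasingly. Since $\kappa$ is inaccessible,
\[
T=\bigcup_{\eta<\kappa}\ \prod_{i<\eta}\varepsilon_i^+
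\]
is a perfect tree. For $x\in T(\eta)$ choose $f_x\in\CC$ with domain $E\cap\varepsilon_\eta$ such that $x(i)\leq f_x(\varepsilon_i)$ for all $i<\eta$. Put $c(x,y)=\osc(f_x,f_y)$, which is a natural number.

Let $S_0,S_1,S_2$ be strong subtrees of $T$ with a common level set $A$. Let $i_0<i_1<\cdots$ be the first $\omega$ elements of $A$, let $\eta\in A$ be above all of them, and put $\lambda_k=\varepsilon_{i_k}^+$. Fix $l<3$. The tree $S_l$ branches fully at each level $i_k$ and is closed under unions. So for every $h\in\prod_k\lambda_k$ there is $x\in S_l(\eta)$ with $x(i_k)=h(k)$ for all $k$. It follows that
\[
B_l=\{\langle f_x(\varepsilon_{i_k}):k<\omega\rangle:x\in S_l(\eta)\}
\]
is cofinal in $\prod_k\lambda_k$. Restricting two functions to a subset of their domain cannot increase their oscillation. Hence Lemma \ref{lem:osc} gives $x\in S_0(\eta)$ such that $c(x,\cdot)$ is unbounded on $S_1(\eta)$ and on $S_2(\eta)$.

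Taking $S_2=S_1$, we see that $c$ refutes $\HL(2,\omega,\kappa)$. Now define
\begin{equation}\label{eq:three}
c'(x,y,z)=1\text{ if }c(x,y)<c(x,z),\qquad c'(x,y,z)=0\text{ otherwise}.
\end{equation}
For $x$ as above, $c'$ takes both values on $\{x\}\times S_1(\eta)\times S_2(\eta)$. So $c'$ refutes $\HL(3,2,\kappa)$.
\end{proof}

\section{Perfect subtrees in $V[G]$}\label{sec:perfect}

We now move to the binary tree. A perfect subtree of $\bin$ may split very rarely, and we can only be sure that it is wide at a club of levels. The successor points of $C$ form a nonstationary set, so Lemma \ref{lem:succ} is not enough. Under GCH we can use the whole of $C$.

\begin{lemma}\label{lem:club}
Assume GCH in $V$. There is $A\in\FF_u$ such that, if $\langle(u,A)\rangle\in G$, then in $V[G]$ there is a tame cover on $C$.
\end{lemma}

\begin{proof}
Work in $V$, and let $\alpha<\kappa$ be inaccessible. For $f,f'\in P_\alpha$, write $f<^*f'$ if there is $\gamma<\alpha$ such that $f(v)<f'(v)$ whenever $\kappa_v>\gamma$. Any sequence $\langle f_\xi:\xi<\alpha\rangle$ from $P_\alpha$ is $<^*$-bounded by the function $v\mapsto\sup_{\xi<\kappa_v}(f_\xi(v)+1)$. Since $|P_\alpha|\leq\alpha^+$, we can choose a $<^*$-increasing and $<^*$-cofinal sequence in $P_\alpha$. Let $\Sc_\alpha$ be its range.

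Call $w\in\UU\cap V_\kappa$ \emph{good} if $\lh(w)=0$, or else
\[
\{v\in\UU\cap V_{\kappa_w}: f\rest V_{\kappa_v}\in\Sc_{\kappa_v}\}\in\FF_w
\quad\text{for every }f\in\Sc_{\kappa_w}.
\]
Let $A$ be the set of good sequences.

\begin{claim}
$A\in\FF_u$.
\end{claim}

\begin{proof}
Let $j:V\to M$ construct $u$, and let $\Sc^*=j(\langle\Sc_\alpha:\alpha<\kappa\text{ inaccessible}\rangle)$. Note that $\Sc^*_\alpha=\Sc_\alpha$ for $\alpha<\kappa$. We must show that $u\rest\tau$ is good in $M$, with respect to $\Sc^*$, for each $\tau<\lh(u)$. This is trivial for $\tau=0$. Otherwise, let $f\in\Sc^*_\kappa$ and
\[
Y=\{v\in\UU\cap V_\kappa:f\rest V_{\kappa_v}\in\Sc_{\kappa_v}\}.
\]
Since $j(f)\rest V_\kappa=f\in\Sc^*_\kappa$, we have $u\rest\sigma\in j(Y)$ for all $\sigma<\tau$. Thus $Y\in\FF_{u\rest\tau}$.
\end{proof}

Suppose that $\langle(u,A)\rangle\in G$, so that every $w_\delta$ is good, and work in $V[G]$. Let $\CC$ consist of all $f\in\prod_{\delta\in C\cap\eta}\delta^+$, for $\eta<\kappa$, with the following property:
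\begin{itemize}
\item[] for each limit point $\gamma\leq\eta$ of $C$ there is $f^\gamma\in\Sc_\gamma$ such that $f(\delta)=f^\gamma(w_\delta)$ for all large enough $\delta\in C\cap\gamma$.
\end{itemize}
Any two members of $\Sc_\gamma$ are equal or $<^*$-comparable. So clause (2) of Definition \ref{def:tame} holds by Remark \ref{rem:finite}.

We prove clause (1) by induction on $\eta$. Let $g\in\prod_{\delta\in C\cap\eta}\delta^+$. The case $C\cap\eta=\emptyset$ is trivial. If $C\cap\eta$ has a largest element $\gamma$, take a member of $\CC$ above $g\rest\gamma$ and extend it by the value $g(\gamma)$.

Otherwise $\eta$ is a limit point of $C$. By Lemma \ref{lem:dom} and the choice of $\Sc_\eta$, there is $f^*\in\Sc_\eta$ such that $g(\delta)<f^*(w_\delta)$ for all large enough $\delta\in C\cap\eta$. Since $w_\eta$ is good, Lemma \ref{lem:generic}(b) lets us fix $\gamma_0\in C\cap\eta$ such that
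\[
g(\delta)<f^*(w_\delta)\quad\text{and}\quad f^*\rest V_\delta\in\Sc_\delta
\qquad\text{for all }\delta\in C\cap[\gamma_0,\eta).
\]
By induction take $f_0\in\CC$ with domain $C\cap\gamma_0$ and $f_0\geq g\rest\gamma_0$. Extend $f_0$ to $f$ by setting $f(\delta)=f^*(w_\delta)$ for $\delta\in C\cap[\gamma_0,\eta)$. Then $f\geq g$. At limit points $\gamma\leq\gamma_0$ the defining property of $\CC$ is inherited from $f_0$, and at limit points $\gamma\in(\gamma_0,\eta]$ it is witnessed by $f^*\rest V_\gamma$. So $f\in\CC$.
\end{proof}

The next lemma is a theorem of ZFC.

\begin{lemma}\label{lem:binary}
Let $\kappa$ be inaccessible. Suppose that there is a tame cover on $E$, and that $E'=\{\delta\in E:2^\delta=\delta^+\}$ is stationary in $\kappa$. Then there is $c:\bin\times\bin\to\omega$ with the following property. For all perfect trees $S_0,S_1,S_2\subseteq\bin$ there is $\eta_0<\kappa$ such that, whenever $X_l\subseteq\bin$ contains an extension of each node of $S_l(\eta_0)$ for $l<3$, there is $x\in X_0$ with $c(x,\cdot)$ unbounded on $X_1$ and on $X_2$.

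In particular, $c$ satisfies $(*)$, and $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ fail.
\end{lemma}

\begin{proof}
Let $\CC$ be the tame cover. For $\delta\in E'$ fix an injection $b_\delta:{}^\delta2\to\delta^+$. For $x\in\bin$ choose $f_x\in\CC$ with domain $E\cap|x|$ such that
\[
f_x(\delta)\geq b_\delta(x\rest\delta)\quad\text{for all }\delta\in E'\cap|x|,
\]
and put $c(x,y)=\osc(f_x,f_y)$.

\begin{claim}\label{cl:wide}
If $S\subseteq\bin$ is perfect, then for club many cardinals $\delta<\kappa$, every node of $S$ of length less than $\delta$ has $2^\delta$ extensions in $S(\delta)$.
\end{claim}

\begin{proof}
For $t\in S$ define $e_t:\bin\to S$ recursively. Let $e_t(\emptyset)=t$, let $e_t(s\cat\langle0\rangle)$ and $e_t(s\cat\langle1\rangle)$ be incomparable extensions of $e_t(s)$, and take unions at limits. As $\kappa$ is inaccessible, club many cardinals $\delta$ satisfy $|e_t(s)|<\delta$ whenever $|t|,|s|<\delta$. For such $\delta$ and $|t|<\delta$, the map $e_t$ injects ${}^\delta2$ into the set of extensions of $t$ in $S(\delta)$.
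\end{proof}

Given $S_0,S_1,S_2$, choose $\delta_0<\delta_1<\cdots$ in $E'$ which satisfy Claim \ref{cl:wide} for all three trees, and let $\eta_0=\sup_k\delta_k$. Let $X_0,X_1,X_2$ be as in the statement. We check that each
\[
B_l=\{\langle f_x(\delta_k):k<\omega\rangle: x\in X_l,\ |x|\geq\eta_0\}
\]
is cofinal in $\prod_k\delta_k^+$. Let $h\in\prod_k\delta_k^+$. Every node of $S_l$ below level $\delta_k$ has $\delta_k^+$ extensions in $S_l(\delta_k)$, and $b_{\delta_k}$ is injective. So we can choose $t_0\subseteq t_1\subseteq\cdots$ with $t_k\in S_l(\delta_k)$ and $b_{\delta_k}(t_k)\geq h(k)$. Their union lies in $S_l(\eta_0)$, and hence has an extension $x\in X_l$. Then $f_x(\delta_k)\geq h(k)$ for all $k$.

Lemma \ref{lem:osc} now gives the required $x\in X_0$. For $(*)$, take $X_l=S_l(\eta)$ with $\eta\geq\eta_0$. Finally, $(*)$ implies that $c$ refutes $\HL(2,\omega,\kappa)$ and that the coloring $c'$ of \eqref{eq:three} refutes $\HL(3,2,\kappa)$.
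\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u$ from Lemma \ref{lem:sc} and $A$ from Lemma \ref{lem:club}, and let $G$ be $\RR_u$-generic with $\langle(u,A)\rangle\in G$. In $V[G]$, cardinals are preserved, $\kappa$ is supercompact, and there is a tame cover on $C$. Let $\delta<\kappa$ be a limit point of $C$. Every subset of $\delta$ in $V[G]$ is added by $\RR_{w_\delta}$, which is $\delta^+$-c.c.\ and has size at most $\delta^+$. So $2^\delta=\delta^+$ in $V[G]$, and Lemma \ref{lem:binary} applies with $E=C$.
\end{proof}

Let $\QQ_\kappa$ be $\bin$, ordered by comparing the sequences $s\cat\langle1/2\rangle$ lexicographically. A set $Q\subseteq\QQ_\kappa$ is \emph{$\kappa$-dense} if for all $A,B\subseteq Q$ of size less than $\kappa$ (possibly empty) with $A<B$, some point of $Q$ lies above $A$ and below $B$. Extending a theorem of Galvin and Laver on the rationals, Zhang \cite{Zh} proved it consistent that every coloring of $\QQ_\kappa\times\QQ_\kappa$ with fewer than $\kappa$ colors takes only finitely many values on some product of two $\kappa$-dense sets. This too can fail at a supercompact cardinal.

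\begin{corollary}\label{cor:Q}
The coloring $c$ of Lemma \ref{lem:binary} takes infinitely many values on $Q_0\times Q_1$ for all $\kappa$-dense $Q_0,Q_1\subseteq\QQ_\kappa$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:binary}, it is enough to find, for each $\kappa$-dense $Q$, a perfect tree all of whose nodes have extensions in $Q$. Note that the set of extensions of any node is convex in $\QQ_\kappa$. By recursion on $s\in\bin$ we choose a node $e(s)$ and points $a_s<b_s$ of $Q$ extending $e(s)$, so that along each branch the nodes increase and the intervals $[a_s,b_s]$ decrease. Start with $e(\emptyset)=\emptyset$ and any two points of $Q$.

Given the objects for $s$, pick $q\in Q\cap(a_s,b_s)$ and $\eta$ with $|q|<\eta<\kappa$. Each of $Q\cap(a_s,q)$ and $Q\cap(q,b_s)$ has size $\kappa$, so each contains two points extending a common node of length $\eta$. Assign these nodes and points to $s\cat\langle0\rangle$ and $s\cat\langle1\rangle$ respectively. By convexity, the two nodes extend $e(s)$. They are distinct, again by convexity, since $q$ extends neither. At limit stages let $e(s)$ be the union of the earlier nodes, and use $\kappa$-density to choose $a_s<b_s$ inside all the earlier intervals.

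The initial segments of the nodes $e(s)$ form the desired perfect tree.
\end{proof}

\section{Perfect subtrees in $L$}\label{sec:L}

In the constructible universe, condensation takes the place of the Radin club. The functions below are the usual ones from Jensen's proof of $\Diamond^+$ (see \cite{De}).

\begin{lemma}\label{lem:L}
Assume $V=L$, and let $\kappa$ be inaccessible. There is a tame cover on the set $E$ of all infinite cardinals below $\kappa$.
\end{lemma}

\begin{proof}
For $X\subseteq L_\kappa$, let $H(X)\prec L_\kappa$ be the set of elements definable in $(L_\kappa,\in)$ from parameters in $X$. Let $\eta<\kappa$ and $g\in\prod_{\delta\in E\cap\eta}\delta^+$, so that $g\in L_\kappa$. For $\delta\in E\cap\eta$ put
\[
f_g(\delta)=\otp\bigl(H((\delta+1)\cup\{g\})\cap\kappa\bigr)<\delta^+ .
\]
This hull has $g(\delta)$ as an element and $\delta+1$ as a subset. Since $g(\delta)$ has cardinality at most $\delta$, it is also a subset of the hull. Thus $g\leq f_g$, and the family $\CC$ of all the $f_g$ satisfies clause (1) of Definition \ref{def:tame}.

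For clause (2), we use Remark \ref{rem:finite}. Let $f_g$ and $f_{g'}$ both be defined on $E\cap\gamma$, where $\gamma<\kappa$ is a limit point of $E$. By condensation, $H(\gamma\cup\{g\})$ collapses to some $L_\beta$. Let $\bar g$ be the image of $g$. For $\delta\in E\cap\gamma$, let $H_\delta$ be the set of elements definable in $L_\beta$ from parameters in $(\delta+1)\cup\{\bar g\}$. The collapsing map is the identity on $\gamma$, so
\[
f_g(\delta)=\otp(H_\delta\cap\beta),\qquad L_\beta=\bigcup_{\delta\in E\cap\gamma}H_\delta ,
\]
and the union is increasing. Define $\beta'$, $\bar g'$ and $H'_\delta$ from $g'$ in the same way.

If $\beta=\beta'$, then for all large enough $\delta\in E\cap\gamma$ we have $\bar g\in H'_\delta$ and $\bar g'\in H_\delta$. For such $\delta$ we get $H_\delta=H'_\delta$, and so $f_g(\delta)=f_{g'}(\delta)$.

If $\beta<\beta'$, then for all large enough $\delta\in E\cap\gamma$ we have $\beta,\bar g\in H'_\delta$. Anything definable in $L_\beta$ from some parameters is definable in $L_{\beta'}$ from $\beta$ and the same parameters. So $H_\delta\subseteq H'_\delta$ for such $\delta$. As $\beta\in H'_\delta$, this gives
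\[
f_g(\delta)\leq\otp(H'_\delta\cap\beta)<\otp(H'_\delta\cap\beta')=f_{g'}(\delta).
\]
The case $\beta'<\beta$ is symmetric. In each case the truth value of ``$f_g(\delta)<f_{g'}(\delta)$'' is eventually constant below $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
The set $E$ of Lemma \ref{lem:L} is a club in $\kappa$, and GCH holds in $L$. Apply Lemma \ref{lem:binary}.
\end{proof}

Corollary \ref{cor:Q} therefore also applies to every inaccessible cardinal of $L$. Our two-tree coloring needs infinitely many colors, and our two-color coloring needs three trees, so one case remains.

\begin{question}
Can $\HL(2,2,\kappa)$ fail at an inaccessible cardinal $\kappa$?
\end{question}

Theorem \ref{thm:L} covers the least inaccessible cardinal. At that cardinal we do not know whether the positive statement is consistent.

\begin{question}
Can $\HL(2,\omega,\kappa)$ hold when $\kappa$ is the least inaccessible cardinal?
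\end{question}

\end{document}
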